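\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,array,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\st}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\sts}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\scB}{\mathscr{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\wl}{w_{\leftarrow}}
\newcommand{\wdn}{w_{\downarrow}}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\coinv}{coinv}
\DeclareMathOperator{\smb}{sb}
\DeclareMathOperator{\stat}{stat}

\title[Two weights on alternative tableaux]{On two weights of alternative tableaux and symmetrized poly-Bernoulli numbers}
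\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'enyi and Matsusaka showed that a weight on the left arrows of rectangular alternative tableaux generates the symmetrized poly-Bernoulli numbers. We determine, for tableaux of every shape, the joint distribution of this weight, the corresponding weight on down arrows, and the number of free cells. For rectangles we obtain a closed formula and a model in terms of barred Callan sequences. As applications we prove the two-variable conjecture of B\'enyi and Matsusaka, an identity for Dumont--Foata polynomials, and a limit law.
\end{abstract}

\maketitle

\section{Introduction}

Kaneko, Sakurai and Tsumura \cite{KST} embedded the duality of the poly-Bernoulli numbers in a one-parameter family of dualities. Starting from the poly-Bernoulli polynomials,
\[
\sum_{n=0}^\infty B_n^{(k)}(x)\frac{t^n}{n!}=e^{-xt}\sum_{i=1}^\infty\frac{(1-e^{-t})^{i-1}}{i^k},
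\]
they formed the \emph{symmetrized poly-Bernoulli numbers} $\scB_n^{(-k)}(m)=\sum_{j}\st{m}{j}B_n^{(-k-j)}(m)$. They proved that $\scB_n^{(-k)}(m)/m!$ is the value at $x=m$ of
\[
\widehat{\scB}_n^k(x)=\sum_{j\ge0}j!\,(x+1)^{\overline{j}}\sts{n+1}{j+1}\sts{k+1}{j+1}.
\]
Here $\st{m}{j}$ and $\sts{n}{j}$ are the unsigned Stirling numbers of the first and second kind, and $(x+1)^{\overline{j}}=(x+1)\cdots(x+j)$.

B\'enyi and Matsusaka \cite{BM} gave these polynomials a combinatorial meaning. They defined a weight $w$ on the set $\mathcal{B}_n^k$ of barred Callan sequences and a weight $\wl$ on the set $\mathcal{T}_n^k$ of alternative tableaux with $n$ rows and $k$ columns of rectangular shape. Their main result is
\begin{equation}\label{eq:BM}
\sum_{\lambda\in\mathcal{T}_n^k}x^{\wl(\lambda)}=\sum_{\alpha\in\mathcal{B}_n^k}x^{w(\alpha)}=\widehat{\scB}_n^k(x).
\end{equation}
Hirose, Matsusaka, Sekigawa and Yoshizaki \cite{HMSY} later proved the first equality by a bijection and found further models for the same one-variable polynomial.

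In \cite[Section 6]{BM} a second weight $\wdn$ is defined by means of the down arrows, and a recurrence is conjectured for
\[
T_n^k(x,y)=\sum_{\lambda\in\mathcal{T}_n^k}x^{\wl(\lambda)}y^{\wdn(\lambda)}.
\]
The same section asks what happens on shapes other than rectangles. To our knowledge, both problems have remained open.

We solve the two problems together. Our main result, Theorem \ref{thm:main}, is a subtraction-free formula for the joint distribution of $\wl$, $\wdn$ and the number of free cells on an arbitrary shape. It allows a separate variable for every row and every column. It implies that the joint distribution of $\wl$ and $\wdn$ is symmetric on every shape, whether or not the shape is symmetric. For rectangles it yields a three-variable form of both equalities in \eqref{eq:BM}. In particular, for $n,k\ge1$,
\begin{equation}\label{eq:TA}
T_n^k(x,y)=A_n^{k-1}+A_{n-1}^k+(x+y-1)A_{n-1}^{k-1},
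\end{equation}
where
\begin{equation}\label{eq:A}
A_n^k=\sum_{j\ge0}(x+1)^{\overline{j}}(y+1)^{\overline{j}}\sts{n+1}{j+1}\sts{k+1}{j+1}.
\end{equation}
From \eqref{eq:TA} we deduce the conjecture. We also extend to two variables the theorem of Matsusaka \cite{M20},
\begin{equation}\label{eq:Mat}
\sum_{k=0}^{2m}(-1)^k\widehat{\scB}_{2m-k}^{k}(x)=(-1)^m\,xF_m(x,1,1)\qquad(m\ge1).
\end{equation}
Here the $F_m$ are the symmetric polynomials of Dumont and Foata \cite{DF}, given by $F_1=1$ and
\begin{equation}\label{eq:DF}
F_{m+1}(x,y,z)=(x+z)(y+z)F_m(x,y,z+1)-z^2F_m(x,y,z).
\end{equation}

Our proof builds on the matrix Ansatz of Derrida, Evans, Hakim and Pasquier \cite{DEHP}, which was connected with tableaux by Corteel and Williams \cite{CW} and by Viennot \cite{V}. The enumeration by free cells alone is known from these works; see \cite{BCEPR} for its lattice path form. The idea of treating the corners separately comes from the study of staircase shapes in \cite{CJW,JV}. The new step is a deformation of the two matrices that keeps track of $\wl$ and $\wdn$. The deformed matrices satisfy the required relation only up to an error term, and we show that this term never arises once the corners have been filled.

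Section \ref{sec:tab} defines the weights on arbitrary shapes, and Section \ref{sec:path} contains the main theorem. Section \ref{sec:Callan} treats rectangles and Callan sequences. The conjecture and two other consequences are proved in Section \ref{sec:app}. We close with some open questions.

\section{Weighted alternative tableaux of arbitrary shape}\label{sec:tab}

A \emph{shape} is a word $\omega$ in the letters $\sC$ and $\sR$. We read it as the north-east border of a Young diagram in French notation, starting at the top left. Each $\sC$ is a step to the right and is the top edge of a column. Each $\sR$ is a step down and is the right edge of a row. A column and a row share a cell exactly when the letter of the column precedes the letter of the row. Rows and columns without cells are allowed. The rectangle of size $n\times k$ is $\sC^k\sR^n$. A factor $\sC\sR$ of $\omega$, and also the cell that it determines, is called a \emph{corner}.

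\begin{definition}[\cite{V,N}]
Place left arrows $\leftarrow$ and down arrows $\downarrow$ in some cells of a shape, at most one in each cell. A left arrow \emph{covers} the cells strictly to its left in its row, and a down arrow covers the cells strictly below it in its column. The filling is an \emph{alternative tableau} if all covered cells are empty. An empty cell that is not covered is \emph{free}. We write $\free(\lambda)$ for the number of free cells of a tableau $\lambda$.
\end{definition}

\begin{definition}
A left arrow is a \emph{left record} if every cell above it in its column is covered by a left arrow. A down arrow is a \emph{down record} if every cell to its right in its row is covered by a down arrow. Let $\wl(\lambda)$ and $\wdn(\lambda)$ be the numbers of left records and of down records, and put
\[
T_\omega(x,y;q)=\sum_{\lambda}x^{\wl(\lambda)}y^{\wdn(\lambda)}q^{\free(\lambda)},
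\]
where $\lambda$ runs over the alternative tableaux of shape $\omega$.
\end{definition}

In a rectangle, a left arrow is a record if and only if each higher row contains a left arrow strictly further to the right. The analogous statement holds for down arrows. So on rectangles these are the weights of \cite{BM}. We write $T_n^k(x,y;q)$ when $\omega=\sC^k\sR^n$, so that $T_n^k(x,y)=T_n^k(x,y;1)$ and $T_n^0=T_0^k=1$.

\begin{example}\label{ex:stair}
The shape $\sC\sR\sC\sR$ has two corners and one further cell. An arrow in a corner is always a record, so each corner contributes $x+y+q$. The third cell is uncovered when the upper corner contains no $\downarrow$ and the lower corner contains no $\leftarrow$. It then contributes $q+2$ instead of $1$. Hence
\[
T_{\sC\sR\sC\sR}(x,y;q)=(x+y+q)^2+(1+q)(x+q)(y+q).
\]
\end{example}

A column contains at most one left record and a row at most one down record. We can therefore keep track of where the records lie. Let $\mathbb{K}$ be a field containing $\mathbb{Q}(q)$. In a \emph{labeled shape}, every column $c$ has a label $x_c\in\mathbb{K}$ and every row $r$ has a label $y_r\in\mathbb{K}$. We write the labels as subscripts of the letters, and we set
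\[
Z(\omega)=\sum_\lambda q^{\free(\lambda)}\prod_{c\text{ has a left record}}x_c\prod_{r\text{ has a down record}}y_r .
\]
If all columns have label $x$ and all rows have label $y$, then $Z(\omega)=T_\omega(x,y;q)$.

\begin{remark}
There is a second way to carry the weight of \cite{BM} over to a general shape: count a left arrow only if \emph{all} higher rows, including those too short to meet its column, contain a left arrow further to the right. These arrows are the left records in the columns of full height. This variant is obtained from $Z(\omega)$ by giving the other columns the label $1$, and similarly for down arrows. Theorem \ref{thm:main} thus covers both readings.
\end{remark}

The usual corner recursion for alternative tableaux has the following labeled form.

\begin{lemma}\label{lem:corner}
For labeled shapes $\omega_1,\omega_2$ and $x,y\in\mathbb{K}$, we have
\[
Z(\omega_1\sC_x\sR_y\omega_2)=qZ(\omega_1\sR_1\sC_1\omega_2)+xZ(\omega_1\sC_1\omega_2)+yZ(\omega_1\sR_1\omega_2).
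\]
\end{lemma}

\begin{proof}
Let $\kappa$ be the displayed corner, with column $c$ and row $r$. It is the top cell of $c$ and the rightmost cell of $r$, so it is never covered. Consequently, no cell of $c$ other than $\kappa$ holds a left record, and no cell of $r$ other than $\kappa$ holds a down record. We distinguish three cases.

If $\kappa$ is empty, then it is free. Removing $\kappa$ is a bijection onto the tableaux of shape $\omega_1\sR\sC\omega_2$. It preserves the other free cells, the left records outside $c$ and the down records outside $r$. The labels of $c$ and $r$ did not contribute to the weight before the removal, so we replace them by $1$. This gives the first term.

If $\kappa$ contains $\leftarrow$, then this arrow is a record and contributes $x$. The other cells of $r$ are covered by it, so $r$ has no free cell and no down arrow. Removing the row $r$ is a bijection onto the tableaux of shape $\omega_1\sC\omega_2$, and each remaining cell is covered by the same arrows as before. Hence free cells and down records are preserved. A column other than $c$ loses at most one cell, which was covered by a left arrow, so its left record is preserved as well. The rest of $c$ must receive the label $1$. This gives the second term.

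If $\kappa$ contains $\downarrow$, we remove the column $c$ and obtain the third term in the same way.
\end{proof}

\section{Weighted Motzkin paths}\label{sec:path}

Put $[j]=1+q+\cdots+q^{j-1}$, so that $[0]=0$ and $[j+1]=1+q[j]$. Rows and columns without cells do not affect $Z(\omega)$, so we may assume that
\begin{equation}\label{eq:shape}
\omega=\sC^{k_1}\sR^{n_1}\,\sC^{k_2}\sR^{n_2}\cdots\sC^{k_s}\sR^{n_s}\qquad(s,k_i,n_i\ge1),
\end{equation}
where the labels are suppressed. Merge each corner $\sC_x\sR_y$ into a single letter $\sM_{x,y}$, and separate the $s$ blocks by a new letter $\sN$. The result is the word
\[
\widehat\omega=\sC^{k_1-1}\sM\sR^{n_1-1}\;\sN\;\sC^{k_2-1}\sM\sR^{n_2-1}\;\sN\cdots\sN\;\sC^{k_s-1}\sM\sR^{n_s-1}.
\]

\begin{definition}
Let $\ell$ be the length of $\widehat\omega$. An \emph{$\omega$-path} is a sequence $h_0,h_1,\dots,h_\ell$ of non-negative integers with $h_0=h_\ell=0$ and $|h_i-h_{i-1}|\le1$. The step $h_{i-1}\to h_i$ is weighted according to the $i$th letter of $\widehat\omega$:
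\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
 & j-1\to j & j\to j & j\to j-1\\ \hline
\sC_x & x+q[j] & [j+1] & 0\\
\sR_y & 0 & [j+1] & y+q[j]\\
\sM_{x,y} & x+q[j] & x+y+q[j]+q[j+1] & y+q[j]\\
\sN & 0 & [j+1] & 0
\end{array}
\]
The weight of a path is the product of the weights of its steps.
\end{definition}

\begin{example}
For $\omega=\sC_x\sR_y\sC_x\sR_y$ we have $\widehat\omega=\sM_{x,y}\sN\sM_{x,y}$. The only paths of non-zero weight are $0,0,0,0$ and $0,1,1,0$. Their weights are $(x+y+q)^2$ and $(x+q)(1+q)(y+q)$, the two terms of Example \ref{ex:stair}.
\end{example}

\begin{theorem}\label{thm:main}
For every labeled shape $\omega$ of the form \eqref{eq:shape}, $Z(\omega)$ is the sum of the weights of all $\omega$-paths.
\end{theorem}

For the proof we use the $\mathbb{K}$-vector space with basis $g_0,g_1,\dots$, and we put $g_{-1}=0$. Define linear operators by
\begin{align*}
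Dg_j&=[j+1](g_{j-1}+g_j), & Vg_j&=g_{j-1},\\
Eg_j&=[j+1](g_j+g_{j+1}), & Ug_j&=\frac{[j+1]}{[j+2]}\,g_{j+1}.
\end{align*}
The pair $D,E$ is a well-known solution of the matrix Ansatz (see \cite{BCEPR,CW}). We deform it to
\[
D_x=D+(x-1)V,\qquad E_y=E+(y-1)U.
\]

\begin{lemma}\label{lem:rel}
For $x,y\in\mathbb{K}$, we have
\[
D_xE_y=qED+xD+yE+(x-1)(y-1)VU.
\]
\end{lemma}

\begin{proof}
From the definitions,
\begin{align}
DEg_j&=[j+1]\bigl([j+1](g_{j-1}+g_j)+[j+2](g_j+g_{j+1})\bigr),\notag\\
EDg_j&=[j+1]\bigl([j](g_{j-1}+g_j)+[j+1](g_j+g_{j+1})\bigr).\label{eq:ED}
\end{align}
Since $[i+1]-q[i]=1$, it follows that $DE=qED+D+E$. The definitions also give $VE=D$ and $DU=E$. Now expand the product $D_xE_y$.
\end{proof}

Apart from its last term, this is the relation of Lemma \ref{lem:corner}. The last term vanishes if $x=1$ or $y=1$. We therefore call a labeled shape \emph{tame} if each of its corners $\sC_x\sR_y$ has $x=1$ or $y=1$.

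For an operator $X$, let $\langle X\rangle$ be the coefficient of $g_0$ in $Xg_0$. For a labeled shape $\omega$, let $X_\omega$ be the product of operators obtained by the substitution $\sC_x\mapsto D_x$, $\sR_y\mapsto E_y$.

\begin{lemma}\label{lem:tame}
If $\omega$ is tame, then $Z(\omega)=\langle X_\omega\rangle$.
\end{lemma}

\begin{proof}
We use induction on the number of cells. If there is no cell, then $Z(\omega)=1$, and all letters $\sR$ precede all letters $\sC$. Each $D_x$ fixes $g_0$, and each $E_y$ leaves the coefficient of $g_0$ in any vector unchanged. Thus $\langle X_\omega\rangle=1$.

Otherwise we can write $\omega=\omega_1\sC_x\sR_y\omega_2$ with $(x-1)(y-1)=0$. The three shapes on the right-hand side of Lemma \ref{lem:corner} have fewer cells. Each arises by replacing $\sC_x\sR_y$ with a \emph{non-empty} word all of whose labels are $1$. So every newly adjacent pair of letters contains a letter with label $1$, and the three shapes are tame. The induction hypothesis and Lemma \ref{lem:rel} give
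\[
Z(\omega)=\langle X_{\omega_1}(qED+xD+yE)X_{\omega_2}\rangle=\langle X_{\omega_1}D_xE_yX_{\omega_2}\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $s$ corners of $\omega$ are disjoint factors. Apply Lemma \ref{lem:corner} once to each of them. In each of the $3^s$ resulting words, an adjacent pair of letters either contains a new letter, which has label $1$, or was already adjacent in $\omega$ without being a corner. So all these words are tame. By Lemma \ref{lem:tame} and linearity, $Z(\omega)=\langle Y\rangle$, where $Y$ is obtained from $\omega$ by replacing each corner $\sC_x\sR_y$ with $qED+xD+yE$, and each remaining letter $\sC_x$ or $\sR_y$ with $D_x$ or $E_y$.

It remains to remove the denominators. We have
\[
D_xg_j=(x+q[j])g_{j-1}+[j+1]g_j .
\]
Define three more operators by
\begin{align*}
H_yg_j&=[j+1]g_j+(y+q[j+1])g_{j+1},\\
M_{x,y}\,g_j&=(x+q[j])(g_{j-1}+g_j)+(y+q[j+1])(g_j+g_{j+1}),\\
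Ng_j&=[j+1]g_j .
\end{align*}
Evaluating at $g_j$, and using \eqref{eq:ED} for the second identity, we find
\[
E_y=N^{-1}H_yN,\qquad qED+xD+yE=M_{x,y}N .
\]
Hence a block $\sC_{x_1}\cdots\sC_{x_k}\sR_{y_1}\cdots\sR_{y_n}$ of \eqref{eq:shape} contributes to $Y$ the factor
\[
D_{x_1}\cdots D_{x_{k-1}}\,M_{x_k,y_1}\,H_{y_2}\cdots H_{y_n}\,N .
\]
The operator $N$ of the last block can be dropped, because $Ng_0=g_0$. What is left is the word $\widehat\omega$ with $D_x,H_y,M_{x,y},N$ in place of $\sC_x,\sR_y,\sM_{x,y},\sN$. For each of these four operators, the coefficient of $g_i$ in the image of $g_j$ is the tabulated weight of the step $i\to j$, and it is $0$ if $|i-j|>1$. Expanding the matrix product gives the sum over $\omega$-paths.
\end{proof}

The \emph{conjugate} $\omega^*$ of a shape $\omega$ is obtained by reversing the word and interchanging $\sC$ and $\sR$.

\begin{corollary}\label{cor:sym}
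For every shape $\omega$, $T_\omega(x,y;q)$ is a polynomial in $x+y$, $xy$ and $q$ with non-negative integer coefficients. Moreover,
\[
T_\omega(x,y;q)=T_\omega(y,x;q)=T_{\omega^*}(x,y;q).
\]
\end{corollary}

\begin{proof}
A path has as many steps $j-1\to j$ as steps $j\to j-1$. In a path of non-zero weight, each such pair of steps contributes
\[
(x+q[j])(y+q[j])=xy+q[j](x+y)+q^2[j]^2 .
\]
The weights of the level steps are polynomials in $x+y$ and $q$ with non-negative integer coefficients. This proves the first assertion and the first equality. Reflection in the diagonal maps the tableaux of shape $\omega$ onto those of shape $\omega^*$. It preserves free cells and interchanges the two kinds of records, which gives the second equality.
\end{proof}

For rectangles and $y=q=1$, the invariance under conjugation is the duality $\widehat{\scB}_n^k(x)=\widehat{\scB}_k^n(x)$ of \cite{KST}. The corollary also shows that, among the tableaux of a given shape with $\wl+\wdn=d$, the distribution of $\wl$ is symmetric and unimodal. Indeed, its generating polynomial is a non-negative combination of the polynomials $(xy)^i(x+y)^{d-2i}$.

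\begin{remark}
In the staircase $(\sC\sR)^s$ the records are just the arrows in the corners. For this shape, $T_\omega(x,y;1)$ is a specialization of the six-variable polynomial computed by Josuat-Verg\`es \cite{JV}.
\end{remark}

\section{Weighted barred Callan sequences}\label{sec:Callan}

We now turn to rectangles. Carlitz's $q$-Stirling numbers are defined by
\[
\sts{n+1}{j+1}_q=\sts{n}{j}_q+[j+1]\sts{n}{j+1}_q,
\]
with $\sts00_q=1$ and $\sts n0_q=\sts0j_q=0$ for $n,j>0$. We also put
\[
P_j(x)=(x+q[1])(x+q[2])\cdots(x+q[j]),\qquad P_0(x)=1 .
\]
At $q=1$ this is $(x+1)^{\overline{j}}$.

\begin{proposition}\label{prop:rect}
For $n,k\ge1$, we have
\begin{multline*}
T_n^k(x,y;q)=\sum_{j\ge0}P_j(x)P_j(y)\biggl(\bigl(x+y+q[j]+q[j+1]\bigr)\sts{n}{j+1}_q\sts{k}{j+1}_q\\
+\sts{n}{j+1}_q\sts{k}{j}_q+\sts{n}{j}_q\sts{k}{j+1}_q\biggr).
\end{multline*}
In particular, \eqref{eq:TA} holds.
\end{proposition}

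\begin{proof}
We apply Theorem \ref{thm:main} with $\widehat\omega=\sC^{k-1}\sM\sR^{n-1}$. By induction on $k$, the initial segments of $k-1$ steps that end at height $j$ have total weight $P_j(x)\sts{k}{j+1}_q$. Likewise, the final segments of $n-1$ steps that start at height $j$ have total weight $P_j(y)\sts{n}{j+1}_q$. The three terms of the formula correspond to the middle steps $j\to j$, $j-1\to j$ and $j\to j-1$.

For \eqref{eq:TA}, apply the Stirling recurrence to $\sts{n+1}{j+1}$ in $A_n^{k-1}$ and to $\sts{k+1}{j+1}$ in $A_{n-1}^k$. The right-hand side of \eqref{eq:TA} then becomes the formula above at $q=1$.
\end{proof}

We recall the barred Callan sequences of \cite{BM}. Let $n,k\ge1$. Take a red set $\{1<\dots<n<*\}$ and a blue set $\{1<\dots<k<*\}$, and partition each of them into $r+1$ blocks, for some $r\ge0$. The blocks containing the stars are called $R^*$ and $B^*$. Arrange the other red blocks in an order $R_1,\dots,R_r$ and the other blue blocks in an order $B_1,\dots,B_r$. A \emph{barred Callan sequence} $\alpha\in\mathcal{B}_n^k$ is the list
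\[
(B_1;R_1)\cdots(B_r;R_r)(B^*;R^*)
\]
with one bar placed in front of one of its $r+1$ pairs. Blocks of the same color are compared by their least elements, and the bar counts as smaller than every blue block. Let $\beta$ be the sequence $B_1\cdots B_r$ with the bar in its place, and let $\rho=R_1\cdots R_r$.

For a non-empty sequence $\pi$ of distinct elements of an ordered set, let $w(\pi)$ be the number of its left-to-right minima minus one. For any such sequence, possibly empty, let $\coinv(\pi)$ be the number of pairs $i<j$ with $\pi_i<\pi_j$. For a set partition $\sigma$ with blocks $S_0<S_1<\dots<S_r$, put $\smb(\sigma)=\sum_i i(|S_i|-1)$. This is one of the standard statistics for the $q$-Stirling numbers; see \cite{WW}. We write $\chi(\cdot)$ for the indicator of a statement.

\begin{definition}
Let $\alpha\in\mathcal{B}_n^k$ have the red partition $\sigma_R$ and the blue partition $\sigma_B$. We put
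\begin{align*}
w(\alpha)&=w(\beta),\\
v(\alpha)&=w(R_1\cdots R_rR^*)+\chi(1\in B^*),\\
\stat(\alpha)&=\coinv(\beta)+\coinv(\rho)+\smb(\sigma_R)+\smb(\sigma_B).
\end{align*}
\end{definition}

The first of these is the weight that occurs in \eqref{eq:BM}.

\begin{lemma}\label{lem:insert}
For $r\ge0$ and $n\ge1$, we have
\begin{align}
\sum_{\pi\in\mathfrak{S}_{r+1}}x^{w(\pi)}q^{\coinv(\pi)}&=P_r(x),\label{eq:perm}\\
\sum_\sigma y^{\chi(1\text{ and }*\text{ share a block})}q^{\smb(\sigma)}&=\sts nr_q+(y+q[r])\sts n{r+1}_q,\label{eq:part}
\end{align}
where $\sigma$ runs over the partitions of $\{1<\dots<n<*\}$ into $r+1$ blocks.
\end{lemma}

\begin{proof}
Both identities follow by inserting the largest element. For $r\ge1$, inserting $r+1$ into a permutation of $r$ elements gives the factor $x$ if it is placed first, and $q^i$ if it is placed after the $i$th entry. These factors add up to $x+q[r]$, which proves \eqref{eq:perm}.

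In a partition, the largest element either forms a block, which leaves $\smb$ unchanged, or joins a block $S_i$, which increases $\smb$ by $i$. Hence $q^{\smb}$ generates the numbers $\sts nj_q$. Apply the same step to $*$. It shares a block with $1$ exactly when it joins $S_0$. So joining one of $r+1$ blocks gives the factor $y+q+\dots+q^r$, which proves \eqref{eq:part}.
\end{proof}

\begin{theorem}\label{thm:Callan}
For $n,k\ge1$, we have
\[
T_n^k(x,y;q)=\sum_{\alpha\in\mathcal{B}_n^k}x^{w(\alpha)}y^{v(\alpha)}q^{\stat(\alpha)} .
\]
Both sides are equal to
\begin{equation}\label{eq:fact}
y+\sum_{r\ge1}P_r(x)P_{r-1}(y)\left(\sts nr_q+(y+q[r])\sts n{r+1}_q\right)\left(\sts kr_q+(y+q[r])\sts k{r+1}_q\right).
\end{equation}
\end{theorem}

\begin{proof}
The only sequence with $r=0$ contributes $y$. For $r\ge1$, the block $R^*$ is a left-to-right minimum of $R_1\cdots R_rR^*$ if and only if it contains $1$. Therefore
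\begin{equation}\label{eq:v}
v(\alpha)=w(\rho)+\chi(1\in R^*)+\chi(1\in B^*).
\end{equation}
For fixed $r$, the two partitions and the relative orders of $\beta$ and $\rho$ can be chosen independently. By Lemma \ref{lem:insert}, the sum over $\mathcal{B}_n^k$ equals \eqref{eq:fact}.

Now expand \eqref{eq:fact}, using $P_{r-1}(y)(y+q[r])=P_r(y)$. The mixed products give the last two terms in Proposition \ref{prop:rect}; these terms vanish for $j=0$. The product $\sts n{j+1}_q\sts k{j+1}_q$ occurs twice. For $r=j$ its coefficient is $P_j(x)P_j(y)(y+q[j])$, the case $j=0$ being the initial term $y$. For $r=j+1$ its coefficient is $P_j(x)P_j(y)(x+q[j+1])$. Together they give the first term in Proposition \ref{prop:rect}.
\end{proof}

At $y=q=1$ the two brackets in \eqref{eq:fact} are $\sts{n+1}{r+1}$ and $\sts{k+1}{r+1}$, and we recover \eqref{eq:BM}.

\begin{example}
For $n=k=2$ and $q=1$, formula \eqref{eq:fact} gives
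\[
y+(x+1)(y+2)^2+(x+1)(x+2)(y+1)=x^2y+xy^2+x^2+7xy+y^2+7x+7y+6 .
\]
This agrees with the list of the $31$ tableaux in \cite[Section 6]{BM}.
\end{example}

\section{Applications}\label{sec:app}

Throughout this section $q=1$, and we abbreviate $T_n^k=T_n^k(x,y)$. Our first application is the conjecture of \cite[Section 6]{BM}.

\begin{theorem}\label{thm:conj}
For $n\ge1$, we have
\[
T_n^1=T_1^n=(2^{n-1}-1)xy+2^{n-1}(x+y+1).
\]
For $n\ge1$ and $k\ge2$, we have
\begin{multline*}
T_n^k=\sum_{j=0}^n\binom{n+1}{j}T_j^{k-1}+(x+y-2)\sum_{j=0}^{n-1}\binom njT_j^{k-1}\\
+(x-1)(y-1)\sum_{j=0}^{n-1}\binom{n-1}{j}T_j^{k-1}.
\end{multline*}
\end{theorem}

\begin{proof}
Proposition \ref{prop:rect} gives $T_n^1=T_1^n=x+y+1+(x+1)(y+1)\sts n2$. Since $\sts n2=2^{n-1}-1$, the first assertion follows.

For the recurrence we use two bases of the vector space $\mathbb{Q}(x,y)[t]$,
\[
e_j=(t-1)(t-2)\cdots(t-j),\qquad f_j=t(t-1)\cdots(t-j+1)\qquad(j\ge0),
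\]
and we put $e_j=f_j=0$ for $j<0$. Let $b_j=(x+j)(y+j)$ and $d_j=x+y+2j-1$. Then
\begin{equation}\label{eq:bd}
b_j-b_{j-1}=d_j,\qquad d_j-d_{j-1}=2 .
\end{equation}
Define linear functionals by $\tau_k(t^n)=T_n^k$ and $\varphi_k(t^n)=A_n^k$. We relate them by three linear operators $K$, $J$ and $L$.

Since $t^n=\sum_j\sts{n+1}{j+1}e_j$, the definition \eqref{eq:A} says that $\varphi_k(e_j)=b_1\cdots b_j\sts{k+1}{j+1}$. By the Stirling recurrence, $\varphi_k=\varphi_{k-1}K$ for $k\ge1$, where
\[
Ke_j=(j+1)e_j+b_je_{j-1}.
\]

By \eqref{eq:TA} and $T_0^k=A_0^{k-1}=1$, we have $\tau_k=\varphi_{k-1}J$ for $k\ge1$, where $J1=1$ and $J(tp)=Kp+(t+x+y-1)p$ for every polynomial $p$. For $j\ge1$ we have $f_j=te_{j-1}=e_j+je_{j-1}$. Thus, for all $j$,
\[
Jf_j=e_j+d_je_{j-1}+b_{j-1}e_{j-2}.
\]

The right-hand side of the asserted recurrence is the value of $\tau_{k-1}$ at
\begin{multline*}
(t+1)^{n+1}-t^{n+1}+(x+y-2)\bigl((t+1)^n-t^n\bigr)+(x-1)(y-1)(t+1)^{n-1}\\
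=(t+x)(t+y)(t+1)^{n-1}-(t+x+y-2)t^n .
\end{multline*}
This polynomial is $Lt^n$, where $L1=1$ and
\[
L(tp(t))=(t+x)(t+y)p(t+1)-(t+x+y-2)\,tp(t).
\]
For $j\ge1$ take $p=e_{j-1}$. Then $p(t+1)=f_{j-1}$ and $tp(t)=f_j=(t-j+1)f_{j-1}$. Since
\[
(t+x)(t+y)-(t+x+y-2)(t-j+1)=(j+1)(t-j+1)+b_{j-1},
\]
we obtain
\[
Lf_j=(j+1)f_j+b_{j-1}f_{j-1},
\]
and this holds for $j=0$ too.

From the formulas for $Ke_j$, $Jf_j$ and $Lf_j$ we get
\begin{align*}
KJf_j&=(j+1)e_j+(b_j+jd_j)e_{j-1}+b_{j-1}(d_j+j-1)e_{j-2}+b_{j-1}b_{j-2}e_{j-3},\\
JLf_j&=(j+1)e_j+(b_{j-1}+(j+1)d_j)e_{j-1}+b_{j-1}(d_{j-1}+j+1)e_{j-2}+b_{j-1}b_{j-2}e_{j-3}.
\end{align*}
By \eqref{eq:bd} these are equal, so $KJ=JL$. For $k\ge2$ it follows that
\[
\tau_k=\varphi_{k-2}KJ=\varphi_{k-2}JL=\tau_{k-1}L .
\]
Evaluating at $t^n$ gives the recurrence.
\end{proof}

Next we evaluate the alternating diagonal sums. The case $y=1$ is \eqref{eq:Mat}. Along odd diagonals the sums vanish, because $T_n^k=T_k^n$ by Corollary \ref{cor:sym}.

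\begin{theorem}\label{thm:diag}
For $m\ge1$, we have
\[
\sum_{k=0}^{2m}(-1)^kT_{2m-k}^k(x,y)=(-1)^m(x+y-1)F_m(x,y,1).
\]
\end{theorem}

\begin{proof}
Put $a_\ell=\sum_{k=0}^\ell(-1)^kA_{\ell-k}^k$. The terms with $k=0$ and $k=2m$ contribute $2$ to the left-hand side. We insert \eqref{eq:TA} into the other terms. By telescoping,
\[
\sum_{k=1}^{2m-1}(-1)^k\bigl(A_{2m-k}^{k-1}+A_{2m-k-1}^{k}\bigr)=-A_{2m-1}^0-A_0^{2m-1}=-2 .
\]
So the left-hand side equals $-(x+y-1)a_{2m-2}$.

As in \cite{M20}, we multiply the series $\sum_n\sts{n+1}{j+1}u^n=u^j/\prod_{i=1}^{j+1}(1-iu)$ by the same series at $-u$. This gives
\[
\sum_{\ell\ge0}a_\ell u^\ell=\sum_{j\ge0}\frac{(x+1)^{\overline j}(y+1)^{\overline j}(-u^2)^j}{\prod_{i=1}^{j+1}(1-i^2u^2)} .
\]
On the other hand, by \eqref{eq:DF} the formal series $\Phi(z)=\sum_{m\ge1}F_m(x,y,z)(-u^2)^{m-1}$ satisfies
\[
(1-z^2u^2)\,\Phi(z)=1-u^2(x+z)(y+z)\,\Phi(z+1).
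\]
Iterating this equation from $z=1$ shows that $\Phi(1)$ equals the same sum over $j$. Hence $a_{2m-2}=(-1)^{m-1}F_m(x,y,1)$, and the assertion follows.
\end{proof}

Finally, the Callan model shows that the two weights are asymptotically independent on large rectangles of any proportions.

\begin{theorem}\label{thm:limit}
Let $\lambda$ be uniformly distributed on $\mathcal{T}_n^k$ and let $m=\min(n,k)$. As $m\to\infty$, the pair
\[
\left(\frac{\wl(\lambda)-\log m}{\sqrt{\log m}},\ \frac{\wdn(\lambda)-\log m}{\sqrt{\log m}}\right)
\]
converges in distribution to a pair of independent standard normal variables.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:sym} we may assume that $m=k\le n$. By Theorem \ref{thm:Callan} we may replace $(\wl,\wdn)$ by the weights $(w,v)$ of a uniformly distributed $\alpha\in\mathcal{B}_n^k$. The number of sequences with a given $r\le k$ is
\[
c_r=r!\,(r+1)!\sts{n+1}{r+1}\sts{k+1}{r+1}.
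\]
Since $(r+1)!\sts{n+1}{r+1}$ counts surjections, $c_r\le(r+1)^{n+k+2}$. Moreover,
\[
c_k\ge (k!)^2k^{n-k}\ge e^{-2k}k^{n+k}.
\]
So the probability that $r+1\le k/3$ is at most $k^3(e/3)^{2k}$, which tends to $0$. In the remaining cases $\log r=\log k+O(1)$.

Given $r\ge1$, the relative orders of $\beta$ and $\rho$ are independent uniform permutations. We have $w(\alpha)=w(\beta)$, and $|v(\alpha)-w(\rho)|\le2$ by \eqref{eq:v}. By \eqref{eq:perm}, $w(\beta)$ is distributed as a sum of independent Bernoulli variables with means $\frac12,\frac13,\dots,\frac1{r+1}$. The same holds for $w(\rho)$ with the last variable omitted. Both sums have mean and variance $\log r+O(1)$. The central limit theorem for uniformly bounded independent summands completes the proof.
\end{proof}

\section{Further problems}

Our proof of Corollary \ref{cor:sym} is algebraic. Is there a natural involution on the tableaux of a fixed shape that interchanges $\wl$ and $\wdn$ and preserves the number of free cells? In the same spirit, one may ask for a bijective proof of Theorem \ref{thm:Callan}, which would do for three statistics what \cite{HMSY} does for one.

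The matrix Ansatz usually has two more parameters, which mark the rows without a left arrow and the columns without a down arrow. We have set both of them equal to $1$. We do not know a formula as simple as Theorem \ref{thm:main} that includes them.

Theorem \ref{thm:diag} involves only two of the three variables of the Dumont--Foata polynomials. It remains to find a third statistic on rectangular tableaux whose alternating diagonal sums produce $F_m(x,y,z)$.

\begin{thebibliography}{99}

\bibitem{BM} B.~B\'enyi and T.~Matsusaka, On the combinatorics of symmetrized poly-Bernoulli numbers, \emph{Electron. J. Combin.} \textbf{28}(1) (2021), P1.47; arXiv:2007.13636.

\bibitem{BCEPR} R.~Brak, S.~Corteel, J.~Essam, R.~Parviainen and A.~Rechnitzer, A combinatorial derivation of the PASEP stationary state, \emph{Electron. J. Combin.} \textbf{13} (2006), R108.

\bibitem{CJW} S.~Corteel, M.~Josuat-Verg\`es and L.~K.~Williams, The matrix Ansatz, orthogonal polynomials, and permutations, \emph{Adv. in Appl. Math.} \textbf{46} (2011), 209--225.

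\bibitem{CW} S.~Corteel and L.~K.~Williams, Tableaux combinatorics for the asymmetric exclusion process, \emph{Adv. in Appl. Math.} \textbf{39} (2007), 293--310.

\bibitem{DEHP} B.~Derrida, M.~R.~Evans, V.~Hakim and V.~Pasquier, Exact solution of a 1D asymmetric exclusion model using a matrix formulation, \emph{J. Phys. A} \textbf{26} (1993), 1493--1517.

\bibitem{DF} D.~Dumont and D.~Foata, Une propri\'et\'e de sym\'etrie des nombres de Genocchi, \emph{Bull. Soc. Math. France} \textbf{104} (1976), 433--451.

\bibitem{HMSY} M.~Hirose, T.~Matsusaka, R.~Sekigawa and H.~Yoshizaki, Bijective enumerations for symmetrized poly-Bernoulli polynomials, \emph{Electron. J. Combin.} \textbf{29}(3) (2022), P3.44.

\bibitem{JV} M.~Josuat-Verg\`es, Generalized Dumont--Foata polynomials and alternative tableaux, \emph{S\'em. Lothar. Combin.} \textbf{64} (2010), B64b; arXiv:1005.4007.

\bibitem{KST} M.~Kaneko, F.~Sakurai and H.~Tsumura, On a duality formula for certain sums of values of poly-Bernoulli polynomials and its application, \emph{J. Th\'eor. Nombres Bordeaux} \textbf{30} (2018), 203--218.

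\bibitem{M20} T.~Matsusaka, Symmetrized poly-Bernoulli numbers and combinatorics, \emph{J. Integer Seq.} \textbf{23} (2020), Article 20.9.2.

\bibitem{N} P.~Nadeau, The structure of alternative tableaux, \emph{J. Combin. Theory Ser. A} \textbf{118} (2011), 1638--1660.

\bibitem{V} X.~Viennot, Alternative tableaux, permutations and partially asymmetric exclusion process, talk at the Isaac Newton Institute, Cambridge, April 2008.

\bibitem{WW} M.~Wachs and D.~White, $p,q$-Stirling numbers and set partition statistics, \emph{J. Combin. Theory Ser. A} \textbf{56} (1991), 27--46.

\end{thebibliography}

\end{document}
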